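# Two limits absorb exact tests: a short proof of the Neumann–Pauly theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumann and Pauly showed that, from two limits onward, the solvability complexity index is the same in the Blum–Shub–Smale (BSS) model and in computable analysis (TTE). Their proof uses effective dimension theory of prime ideals and an absorption theorem for Weihrauch degrees. We replace both by one explicit simulation, which needs only interval arithmetic and Hilbert's basis theorem. The statement as originally printed has two kinds of exceptions. We identify them and prove it in every other case.

## 1. The theorem

### Definitions

Let $\mathbb R^*=\bigsqcup_{d\ge0}\mathbb R^d$, with the disjoint union topology and the maximum norm on each $\mathbb R^d$. A convergent sequence in $\mathbb R^*$ thus has eventually constant length. An *$n$-tower* for $f:\mathbb R^*\to\mathbb R^*$ is a function $F:\mathbb N^n\times\mathbb R^*\to\mathbb R^*$ such that

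$$f(x)=\lim_{i_1\to\infty}\cdots\lim_{i_n\to\infty}F(i_1,\dots,i_n,x),$$

where all inner limits exist.

A *BSS tower* is a tower computed by a BSS machine [1] with ring operations, exact comparisons and rational constants. Division and real constants are covered in Section 3.2.

A *name* of $x\in\mathbb R^d$ is a sequence $\xi=(\xi_m)$ in $\mathbb Q^d$ with $\|\xi_m-x\|\le2^{-m}$. A Type-2 machine transforms names into names [9]. This gives two notions of tower.

- A *TTE tower* is a tower computed by a Type-2 machine.
- A *tower on names* is a Type-2 computable function $T(i_1,\dots,i_n,\xi)\in\mathbb R^*$ whose iterated limit is $f(x)$ for every name $\xi$ of $x$. Its approximations may depend on the name.

Every TTE tower gives a tower on names. Neumann and Pauly [6, §7] define the first notion, while their argument with Weihrauch reductions works at the level of names. We treat both.

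The least heights of these three kinds of tower are the *solvability complexity indices* [5, 6], written $\mathrm{SCI}_{\rm BSS}(f)$, $\mathrm{SCI}_{\rm TTE}(f)$ and $\mathrm{SCI}_{\rm name}(f)$. An index is $\infty$ if no tower exists.

Call $f$ *regular* if the length of $f(x)$ depends only on the length of $x$. This dependence need not be computable. Every function with values in a fixed $\mathbb R^m$ is regular.

### Statement

**Theorem 1.** *Let $f:\mathbb R^*\to\mathbb R^*$ and $n\ge2$.*

*(a) $f$ has a BSS $n$-tower if and only if it has an $n$-tower on names.*

*(b) If $f$ is regular, these conditions are also equivalent to the existence of a TTE $n$-tower.*

*The passage from either kind of Type-2 tower to a BSS tower also holds for $n=1$.*

**Corollary 2.** *Let $b=\mathrm{SCI}_{\rm BSS}(f)$. Let $t=\mathrm{SCI}_{\rm name}(f)$, or let $f$ be regular and $t=\mathrm{SCI}_{\rm TTE}(f)$. If $b\ge2$ or $t\ge3$, then $b=t$.*

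Indeed, a dummy index raises the height of any tower. So Theorem 1 gives $\max(b,2)=\max(t,2)$, and it shows that $t\le1$ implies $b\le1$.

The statement printed in [6, §7] is that $\mathrm{SCI}_{\rm BSS}(f)=\mathrm{SCI}_{\rm TTE}(f)$ whenever *either* index is at least 2. Taken literally, this fails in two ways:

- The indicator function of $\mathbb Q$ has BSS index at most 1 and TTE index 2.
- A non-regular function has no TTE tower at all, even if it is BSS-computable.

Section 3.1 verifies both claims and shows that we obtain the printed equality for every function for which it is true.

### Previous work

Gärtner and Ziegler [4] compared limits of BSS computations with the Borel hierarchy. The comparison of the indices is due to Neumann and Pauly [6], and theirs is the only earlier proof I know. Sorg [7] has recently studied the relation between towers on names and Weihrauch degrees.

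The difficult direction is from BSS to Type-2 towers. In [6] it takes four steps.

1. The simulation is reduced to the problem $\mathrm{AlgDec}$ of deciding all rational polynomial equations at the input.
2. $\mathrm{AlgDec}$ is classified as $\mathsf{Sort}^*$, the problem of sorting finitely many infinite binary sequences. This uses Krull dimension and algorithms for ideal membership, primality and height.
3. The absorption law $\lim\star\lim\star\,\mathsf{Sort}\equiv_{\rm W}\lim\star\lim$ is proved. This uses closed choice on $\mathbb N$, precomplete representations and an explicit form of the compositional product $\star$.
4. A tower is recovered from a normal form for iterated limits.

The other direction uses effective Weierstrass approximation.

### What is new

The contribution is the proof. Lemma 3 below replaces all four steps. It needs no prime ideals, dimension theory, decision procedures for ideals, or Weihrauch degrees. An interpolation formula then makes the approximations independent of names. The Weihrauch classifications in [6] are of independent interest, and we neither use nor reprove them.

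The idea is as follows. At outer index $i$, we accept an equation only if it follows from those among the first $i+1$ polynomials that vanish at $x$. Some simulated computations may then get stuck, so we output the one with the largest inner index that finishes. The inner limit exists whether or not computations get stuck. By Hilbert's basis theorem, none gets stuck once $i$ is large.

Several ingredients are known. Symbolic execution of BSS machines and extraction of digits by comparisons are standard; see [1, 4]. Approximating the vanishing ideal from below, while checking non-vanishing numerically, is part of step 2 in [6]. Finite generation of ideals is used to obtain convergence in the limit in learning theory [8].

## 2. Proof of Theorem 1

### 2.1 From Type-2 towers to BSS towers

Let $T$ be an $n$-tower on names, with $n\ge1$. Using comparisons, a BSS machine with input $x$ can find any term of the name $\xi_m=2^{-m}\lfloor2^mx\rfloor$. It can therefore simulate the Type-2 machine and output a dyadic tuple within $2^{-i_n}$ of $T(i_1,\dots,i_n,\xi)$. The error vanishes in the innermost limit, so this is a BSS $n$-tower for $f$.

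### 2.2 The simulation

A *box* $B\subseteq\mathbb R^d$ is a product of closed intervals with rational endpoints. Boxes $B_j$ *shrink to $x$* if they all contain $x$ and their diameters tend to 0. They need not be nested.

For $p\in\mathbb Q[X_1,\dots,X_d]$, let $p[B]$ be the rational interval obtained by evaluating $p$ on $B$ in interval arithmetic, monomial by monomial. It contains $p(y)$ for every $y\in B$. If the $B_j$ shrink to $x$, the width of $p[B_j]$ tends to 0. Hence, for each fixed $p$ and all large $j$,

$$0\in p[B_j]\iff p(x)=0.\tag{1}$$

Let $F$ be a BSS $n$-tower with $n\ge2$. Write it as $F(a,i,k,x)$, where $a\in\mathbb N^{n-2}$ and $k$ is the innermost index.

**Lemma 3.** *There are a Turing-computable function $A(a,i,j,B)$, whose values are rational tuples, and a function $g(a,i,x)\in\mathbb R^*$ such that:*

*(i) $A(a,i,j,B_j)\to g(a,i,x)$ as $j\to\infty$, whenever the boxes $B_j$ shrink to $x$;*

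*(ii) for each $a$ and $x$, we have $g(a,i,x)=\lim_kF(a,i,k,x)$ for all large $i$.*

*Proof.* Enumerate $\mathbb Q[X_1,\dots,X_d]$ as $p_0,p_1,\dots$, computably and uniformly in $d$. For a finite set $S$ of polynomials, let $(S)_j$ be the finite set of sums $\sum_{s\in S}h_ss$ with all $h_s\in\{p_0,\dots,p_j\}$. These sets increase with $j$, and their union is the ideal $(S)$.

**The algorithm $A(a,i,j,B)$.**

1. Put $S=\{p_l: l\le i,\ 0\in p_l[B]\}$.
2. For each $k\le j$, run the machine for $F$ on the symbolic input $(a,i,k,X_1,\dots,X_d)$ for at most $j$ steps. Its real registers hold polynomials, so each comparison asks for the sign of a polynomial $p$.
   - If $p\in(S)_j$, answer "zero".
   - Otherwise, if $0\notin p[B]$, answer with the sign of $p[B]$.
   - Otherwise, abandon this run.

   Say that $k$ *succeeds* if its run halts and $q[B]$ has width at most $2^{-k}$ for every output polynomial $q$.
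3. Take the largest $k$ that succeeds, and return its output polynomials evaluated at the centre of $B$. If no $k$ succeeds, return the empty tuple.

**Proof of (i).** Fix $a,i,x$ and put

$$S_i=\{p_l:l\le i,\ p_l(x)=0\}.$$

Let $K$ be the set of all $k$ with the following property: every polynomial that is tested in the true computation of $F(a,i,k,x)$ and vanishes at $x$ lies in $(S_i)$. The set $K$ depends only on $a,i,x$.

Let the $B_j$ shrink to $x$. By (1), step 1 produces $S=S_i$ for all large $j$, and we consider only such $j$. Every answer given in step 2 is then correct at $x$. This has two consequences.

- *If $k$ succeeds, then $k\in K$, and its output at the centre of $B_j$ is within $2^{-k}$ of $F(a,i,k,x)$.* The run follows the true computation. A test of a polynomial vanishing at $x$ can only be answered through membership in $(S_i)_j$. The error bound follows from the width condition.
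- *Each $k\in K$ succeeds for all large $j$.* Its true computation is finite. The tested polynomials that vanish at $x$ eventually lie in $(S_i)_j$. The others eventually have their signs determined, by (1). The widths of the output intervals tend to 0.

Let $k_j$ be the index chosen in step 3. There are three cases.

- If $K$ is infinite, then $k_j\to\infty$, and the outputs converge to $\lim_kF(a,i,k,x)$.
- If $K$ is finite and nonempty, then eventually $k_j=\max K$. The outputs are then values of a fixed tuple of polynomials at points tending to $x$, so they converge to $F(a,i,\max K,x)$.
- If $K$ is empty, the output is eventually the empty tuple.

In each case the limit exists and is independent of the boxes. Call it $g(a,i,x)$.

**Proof of (ii).** By Hilbert's basis theorem, the ideal $\{p\in\mathbb Q[X_1,\dots,X_d]:p(x)=0\}$ has a finite generating set. For all large $i$, this set is contained in $S_i$. Then $K=\mathbb N$, and the first case applies. ∎

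### 2.3 From BSS towers to Type-2 towers

Let $F$ be a BSS $n$-tower for $f$, with $n\ge2$. By Lemma 3(ii),

$$\lim_i g(a,i,x)=\lim_i\lim_kF(a,i,k,x).$$

So $g$ is an $(n-1)$-tower for $f$. By Lemma 3(i),

$$T(a,i,j,\xi)=A\bigl(a,i,j,\ \xi_j+2^{-j}[-1,1]^d\bigr)$$

is an $n$-tower on names for $f$. This proves (a).

For (b), let $f$ be regular. We remove the dependence on names by interpolating on a grid. For $z\in\mathbb Z^d$, put

$$B_{j,z}=2^{-j}\bigl(z+[-1,1]^d\bigr),\qquad w_{j,z}(x)=\prod_{r=1}^d\max\bigl(0,\,1-|2^jx_r-z_r|\bigr).$$

Then $\sum_zw_{j,z}(x)=1$, and $w_{j,z}(x)>0$ implies $x\in B_{j,z}$.

To average tuples we must give them a common length. Let $u\restriction v$ be $u$, truncated or padded with zeros to the length of $v$. This operation is continuous on $\mathbb R^*\times\mathbb R^*$. Define

$$G(a,i,j,x)=\sum_{z\in\mathbb Z^d}w_{j,z}(x)\,\Bigl(A(a,i,j,B_{j,z})\restriction A(a,i,j,B_{j,0})\Bigr).$$

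A name of $x$ yields a finite set of $z$ that includes all those of nonzero weight. Hence $G$ is TTE-computable.

For any choice of $z_j$ with $w_{j,z_j}(x)>0$, the boxes $B_{j,z_j}$ shrink to $x$, while the boxes $B_{j,0}$ shrink to $0\in\mathbb R^d$. By Lemma 3(i), the corresponding tuples in the sum converge to $g(a,i,x)\restriction g(a,i,0)$. This holds in particular if $z_j$ is chosen to make the tuple farthest from that limit. The convex combinations therefore converge too:

$$\lim_jG(a,i,j,x)=g(a,i,x)\restriction g(a,i,0).$$

By continuity of $\restriction$, the remaining $n-1$ limits exist and give $f(x)\restriction f(0)$. This equals $f(x)$ because $f$ is regular. So $G$ is a TTE $n$-tower for $f$, and Theorem 1 is proved. ∎

## 3. Scope of the statement

Nothing in this section is used in the proof above.

### 3.1 The exceptions are necessary

**Height one.** Let $f(x)=1$ if $x$ is a single rational number, and $f(x)=0$ otherwise. Testing whether $vx=u$ for some integers $|u|\le i$ and $1\le v\le i$ gives a BSS 1-tower. This tower also appears in [7].

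Suppose $f$ had a 1-tower on names. Apply it to the names given by partial sums of binary expansions. We obtain continuous functions on $\{0,1\}^{\mathbb N}$ that converge pointwise to the indicator function of the eventually periodic sequences. That function is nowhere continuous. This contradicts Baire's theorem that such a limit has a point of continuity. By Theorem 1, both Type-2 indices of $f$ are therefore exactly 2, while its BSS index is at most 1.

**Variable output length.** Since $\mathbb R^d$ is connected, a continuous map $\mathbb R^d\to\mathbb R^*$ has constant output length. This property passes to pointwise limits. So every non-regular $f$ has $\mathrm{SCI}_{\rm TTE}(f)=\infty$. An example with BSS index 0 is the function that deletes the zero entries of its input.

For non-regular $f$, the equality $\mathrm{SCI}_{\rm BSS}(f)=\mathrm{SCI}_{\rm TTE}(f)$ thus holds exactly when $\mathrm{SCI}_{\rm BSS}(f)=\infty$. For regular $f$, the only case of the printed statement not covered by Corollary 2 is $t=2$ and $b\le1$, where the equality is false.

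### 3.2 Variants of the BSS model

Section 2.1 needs only $+$, $\times$, $<$ and the constants $-1$ and $1/2$. The other direction extends to stronger machines as follows.

**Division.** Let the registers hold formal fractions $u/v$ of polynomials. To test the sign of $u/v$, test that of $uv$. In the definition of success, require $0\notin v[B]$ for each output fraction, and use the interval $u[B]/v[B]$. Along a true computation all denominators are nonzero at $x$, so the proof of Lemma 3 is unchanged.

**Computable constants.** Treat the tuple $c$ of machine constants as additional variables. In the algorithm, replace $B$ by $B\times C_j$, where $C_j$ is a computable sequence of boxes shrinking to $c$. The same analysis applies at the point $(x,c)$.

**Arbitrary constants.** The same construction is computable relative to a name of $c$, so it produces a continuous tower. Conversely, a continuous tower is computable relative to some oracle, and a BSS machine can read that oracle from the digits of one constant. Theorem 1 therefore also holds with arbitrary constants on the BSS side and "continuous" in place of "computable" on the Type-2 side.

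### 3.3 The Weihrauch formulation

Neumann and Pauly also express the Type-2 index through reducibility to $\lim^{(n)}$, the $n$-fold composition of the limit map on Baire space. Theorem 1 gives this form as well:

$$\mathrm{SCI}_{\rm BSS}(f)\le n\iff f\le_{\rm W}{\lim}^{(n)}\qquad(n\ge2,\ f\text{ arbitrary}).$$

By Theorem 1(a), it suffices to translate between $n$-towers on names and reductions to $\lim^{(n)}$. This translation is routine and does not involve BSS machines.

Suppose we are given names for a convergent sequence in $\mathbb R^*$. Compute rational tuples $y_k$ with the same limit. For each $m$, at stage $s$, guess the first $y_k$ with $k\le s$ such that $y_k,\dots,y_s$ have equal length and lie within $2^{-m}$ of $y_k$. The guess stabilizes at a tuple within $2^{-m}$ of the limit. So one use of $\lim$ yields names for the limits of countably many sequences, and $n$ uses evaluate an $n$-tower on names.

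Conversely, let $f\le_{\rm W}\lim^{(n)}$. The standard normal form for iterated limits (see [3] and [2, §2]) gives a computable rational tuple $h_m=h_m(i_1,\dots,i_n,\xi)$ with the following property. Its iterated limit exists in the discrete topology for every $m$, and these limits form a name of $f(x)$.

Output $h_M$, where $M\le i_1$ is largest such that $h_0,\dots,h_M$ have equal length and

$$\|h_m-h_{m'}\|\le2^{-m}+2^{-m'}\qquad\text{for all }m,m'\le M.$$

For fixed $i_1$, the output is a function of finitely many discrete values. So the inner limits exist and are obtained by applying the same rule to the limiting values. For each $m$ and all large $i_1$, the first $m+1$ of these values are correct. Then $M\ge m$, and the result is within $3\cdot2^{-m}$ of $f(x)$. This is an $n$-tower on names.
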